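# First Fourier coefficients and the Ramanujan conjecture for the exceptional group of type $E_{7,3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a cuspidal Hecke eigenform of level one on the exceptional domain. We prove that if the Fourier coefficient of $F$ at the identity matrix, or at any matrix $\mathrm{diag}(m,m,n)$, is non-zero, then the Satake parameter of $F$ is of Saito–Kurokawa type at every prime. As a consequence, these coefficients vanish for almost all eigenforms. The remaining eigenforms form a new family of counterexamples to the Ramanujan conjecture, whose Satake parameters are Zariski dense in a variety of dimension six.

## 1. Introduction

Let $\mathfrak J$ be the exceptional Jordan algebra, $\mathfrak T\subset\mathbb C^{27}$ the exceptional domain, and $\Gamma$ Baily's modular group of type $E_{7,3}$. For even $k$, let $S_k$ be the space of cusp forms
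$$F(Z)=\sum_{T\in\mathfrak J(\mathbb Z)_{>0}}a_F(T)\,\mathbf e((T,Z))$$
of weight $k$ for $\Gamma$. We fix an orthonormal basis $\mathcal B_k$ of $S_k$ consisting of Hecke eigenforms.

At each prime $p$, an eigenform $F$ has a Satake parameter $c_p(F)$. This is a semisimple conjugacy class in the simply connected group $E_7(\mathbb C)$, and it determines the factor $L_p(s,F)$ of the standard $L$-function of degree 56. We say that $F$ satisfies the Ramanujan conjecture at $p$ if $c_p(F)$ meets a compact subgroup.

The group $E_7(\mathbb C)$ contains $\mathrm{Spin}_{12}\cdot SL_2$. Let $\mathcal Z_p$ be the set of semisimple classes of the form
$$b\cdot\mathrm{diag}(p^{1/2},p^{-1/2}),\qquad b\in\mathrm{Spin}_{12}(\mathbb C).$$
We call these classes *of Saito–Kurokawa type*. They form an irreducible hypersurface in the seven-dimensional space of all semisimple classes, and none of them meets a compact subgroup.

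Katsurada and Kim [KK] attach to $F$ and a Dirichlet character $\chi$ two twisted Koecher–Maass series $K^{(1)}(s,F,\chi)$ and $K^{(2)}(s,F,\chi)$. They compute both for the Ikeda type lift of Kim and Yamauchi [KY]. In this paper we ask what these series, and the simplest Fourier coefficients, can detect about an arbitrary eigenform.

**Theorem 1.1.** *Let $F\in S_k$ be a Hecke eigenform. Suppose that one of the following holds.*

1. *$a_F(m\perp m\perp n)\ne0$ for some positive integers $m,n$.*
2. *$a_F(nT)\neq0$ for some positive integer $n$ and some $T\in\mathfrak J(\mathbb Z)_{>0}$ with $\det T=1$.*
3. *$K^{(1)}(s,F,\chi)$ or $K^{(2)}(s,F,\chi)$ is not identically zero for some $\chi$.*

*Then $c_p(F)\in\mathcal Z_p$ for every prime $p$. In particular, there is $b_p\in\mathrm{Spin}_{12}(\mathbb C)$ such that*
$$L_p(s,F)=L_p(s-\tfrac12,b_p,\mathrm{St})\,L_p(s+\tfrac12,b_p,\mathrm{St})\,L_p(s,b_p,\mathrm{Spin}),$$
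*where $\mathrm{St}$ and $\mathrm{Spin}$ have dimensions 12 and 32.*

Thus an eigenform satisfying the Ramanujan conjecture at a single prime has $a_F(1_3)=0$. Let $\mathcal B_k^*$ be the set of $F\in\mathcal B_k$ satisfying (1).

**Theorem 1.2.** *As $k\to\infty$ through even integers, the proportion of $F\in\mathcal B_k$ satisfying any of (1), (2), (3) tends to zero. On the other hand, $\#\mathcal B_k^*\gg k^2$.*

There are only $O(k)$ Ikeda type lifts of weight $k$, and their Satake parameters at $p$ lie on a curve. The next theorem shows that the new family is much larger, and that Theorem 1.1 is optimal.

**Theorem 1.3.** *For every prime $p$, the classes $c_p(F)$ with $F\in\bigcup_k\mathcal B_k^*$ are Zariski dense in $\mathcal Z_p$. This remains true if one uses only the eigenforms satisfying (1) with $m=1$.*

The classical situation is quite different. An elliptic eigenform has a non-zero first coefficient. For Siegel modular forms of degree two, Kowalski, Saha and Tsimerman [KST2] proved that the Satake parameters, weighted by $|a_F(1_2)|^2$, equidistribute in the tempered spectrum. On the exceptional domain the corresponding weighted measure gives the tempered spectrum no mass, in any weight. Likewise the series $\sum_n a_F(n1_3)n^{-s}$, whose analogue underlies Andrianov's theory in degree two, is zero for almost every eigenform.

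Arthur's conjectures suggest that the forms in Theorem 1.1 are lifts from a group of type $D_6$. We do not prove this, and we obtain no functional equation for the Euler products above.

Our method is to write the coefficients in (1) as periods over $\mathrm{Spin}(9)\ltimes\mathfrak J$, and to show that no generic representation has such a period. The principle relating genericity to regular elements in the image of a moment map is due to Prasad [Pr] for symmetric spaces, and to Gourevitch and Sayag [GS] in general. Periods of $F_4$ over $\mathrm{Spin}(9)$ have been studied through the theta correspondence by Karasiewicz and Savin [KS] and by Shan [Sh]; we do not use their results. Our treatment of Poincaré series follows [KST1]. Proposition 5.2 is an instance of Plancherel equidistribution (cf. [ST]). Lemma 6.1 was suggested by the theory of spherical varieties [Sa], although our homogeneous space is not spherical.

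In Section 2, we recall the adelic description of Fourier coefficients. In Section 3, we prove the local vanishing theorem, and in Section 4 we compute the global periods. In Section 5, we treat Poincaré series and the distribution of Satake parameters. In Section 6, we show that the period has many independent Hecke translates. The three theorems are proved in Section 7.

**Notation.** We write $\mathfrak C$ for the Cayley numbers, $N$ for their norm, and $\mathfrak o$ for the integral Cayley numbers. The symbol $\perp$ denotes a block diagonal sum, and $e_1,e_2,e_3$ are the diagonal idempotents of $\mathfrak J$. The lattice $\mathfrak J(\mathbb Z)$ is self-dual for the trace form $(\ ,\ )$. We put $\mathbf e(x)=e^{2\pi ix}$, and let $\psi$ be the character of $\mathbb A/\mathbb Q$ with $\psi_\infty=\mathbf e$. Right translation is denoted by $\rho$.

## 2. Modular forms on the exceptional domain

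We refer to [Bai] and [KK, §2] for the background, and to [SV] for the subgroups of $F_4$. Let $\mathbf G$ be the *adjoint* group of type $E_{7,3}$. Its model over $\mathbb Z$ is split over each $\mathbb Z_p$. Put $G_p=\mathbf G(\mathbb Q_p)$, $K_p=\mathbf G(\mathbb Z_p)$ and $K=\prod_pK_p$.

The identity component $G^+$ of $\mathbf G(\mathbb R)$ acts faithfully on $\mathfrak T$. We have $\mathbf G(\mathbb A)=\mathbf G(\mathbb Q)G^+K$, and we identify $\Gamma$ with $\mathbf G(\mathbb Q)\cap G^+K$. A form $F\in S_k$ gives the automorphic form
$$\varphi_F(\gamma g\kappa)=j(g,i1_3)^{-k}F(g\cdot i1_3)\qquad(\gamma\in\mathbf G(\mathbb Q),\ g\in G^+,\ \kappa\in K).$$
Let $\mathcal H_p$ be the spherical Hecke algebra of $G_p$. If $F$ is an eigenform, then $\rho(h)\varphi_F=\hat h(c_p(F))\varphi_F$ for $h\in\mathcal H_p$, where $\hat h$ is the Satake transform.

Let $\mathbf P=\mathbf M\mathbf N$ be the Siegel parabolic subgroup. Here $\mathbf N=\{n_X\mid X\in\mathfrak J\}$, and $\mathbf M$ is the group of linear maps $g$ of $\mathfrak J$ with $\det(gX)=\nu(g)\det X$. We have $gn_Xg^{-1}=n_{gX}$. Put $\mathbf M'=\ker\nu$.

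We let $\mathbf M$ act on indices from the right by $(T\cdot g,X)=(T,gX)$. A *class* means an $\mathbf M'(\mathbb Z)$-orbit. For $T>0$, the stabilizer $\mathbf U_T$ is of type $F_4$ and is compact at infinity. Put $\epsilon(T)=\#\mathbf U_T(\mathbb Z)$.

Let $\mathbf H\subset\mathbf U_{1_3}=\mathrm{Aut}(\mathfrak J)$ be the stabilizer of $e_1+e_2$ and $e_3$. Then $\mathbf H(\mathbb R)=\mathrm{Spin}(9)$, and $\mathbf H$ fixes every matrix $m\perp m\perp n$.

For an automorphic form $\varphi$, put
$$\varphi_T(g)=\int_{\mathfrak J(\mathbb Q)\backslash\mathfrak J(\mathbb A)}\varphi(n_Xg)\,\psi(-(T,X))\,dX.$$
Put $a_F^*(T)=a_F(T)(\det T)^{-k/2}$, with the value $0$ if $T$ is not integral.

By strong approximation, each $g\in\mathbf M(\mathbb A_f)$ can be written as $g=\gamma\kappa$, with $\gamma\in\mathbf M(\mathbb Q)$, $\nu(\gamma)>0$ and $\kappa\in\mathbf M(\hat{\mathbb Z})$. We denote the class of $T\cdot\gamma$ by $[T,g]$. It follows from the definition that
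$$[T,g_1]=[T,g_2]\iff g_2\in\mathbf U_T(\mathbb Q)\,g_1\,\mathbf M(\hat{\mathbb Z}).\tag{2.1}$$

**Lemma 2.1.** *Let $T>0$, $u\in\mathbf U_T(\mathbb R)$ and $g\in\mathbf M(\mathbb A_f)$. Then*
$$(\varphi_F)_T(ug)=w_T\,a_F^*([T,g]),\qquad w_T=(\det T)^{k/2}e^{-2\pi\mathrm{Tr}(T)}.$$

*Proof.* Write $g=\gamma\kappa$. By automorphy, the left side equals $(\varphi_F)_{T\cdot\gamma}(\gamma_\infty^{-1}u)$. For $x\in\mathbf M(\mathbb R)$ with $\nu(x)>0$, we have
$$(\varphi_F)_{T'}(x)=a_F(T')\,\nu(x)^{k/2}e^{-2\pi(T',x1_3)}.$$
It remains to use $\det(T\cdot\gamma)=\nu(\gamma)\det T$. ∎

**Lemma 2.2.** *Let $c$ be an element of a maximal torus of $E_7(\mathbb C)$.*

1. *The class of $c$ lies in $\mathcal Z_p$ if and only if $\alpha(c)=p$ for some root $\alpha$. The set $\mathcal Z_p$ is closed and irreducible of dimension 6.*
2. *If the class of $c$ is not in $\mathcal Z_p$, then the irreducible unramified representation of $G_p$ with parameter $c$ and its contragredient are generic.*

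*Proof.* (1) All roots are conjugate. The kernel of $\alpha$ is a maximal torus of the group $\mathrm{Spin}_{12}$ commuting with the root subgroup $SL_2$. The set $\{\alpha(c)=p\}$ is the translate of this torus by $\alpha^\vee(p^{1/2})$. The assertion follows, since the map to semisimple classes is finite.

(2) We use Kato's criterion [Ka]. The principal series is irreducible if no root takes the value $p$ at $c$, and if the stabilizer of $c$ in the Weyl group is generated by the reflections in the roots with $\alpha(c)=1$. The second condition always holds, because $E_7(\mathbb C)$ is simply connected. An irreducible principal series is generic [CS]. ∎

## 3. A local vanishing theorem

We call a pair $(T,\mathbf R)$ *admissible* in the following two cases:

- $T=m\perp m\perp n$ with $m,n$ positive integers, and $\mathbf R=\mathbf H$;
- $T\in\mathfrak J(\mathbb Z)_{>0}$ is arbitrary, and $\mathbf R=\mathbf U_T$.

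Put $\mathbf S=\mathbf N\mathbf R$, and define a character of $S_p=\mathbf S(\mathbb Q_p)$ by $\theta_T(n_Xr)=\psi_p((T,X))$.

Write $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak m\oplus\mathfrak n$, and identify $\mathfrak g$ with its dual by the Killing form. Let $f_T\in\bar{\mathfrak n}$ correspond to the linear form $X\mapsto(T,X)$ on $\mathfrak n=\mathfrak J$.

**Lemma 3.1.** *For an admissible pair, the affine space $f_T+\mathfrak s^\perp$ contains no regular element of $\mathfrak g$ over any field of characteristic zero.*

*Proof.* The affine space is defined over $\mathbb Q$, and non-regularity is a Zariski closed condition. It therefore suffices to consider real points. After conjugation by $\mathbf M(\mathbb R)$, we may assume that $T=1_3$ and that $\mathbf R$ contains $\mathbf H$. Shrinking $\mathbf R$ enlarges $\mathfrak s^\perp$, so we may assume that $\mathbf R=\mathbf H$. Put $f=f_{1_3}$.

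The centralizer of $f$ in $\mathfrak m$ is $\mathfrak f_4=\mathrm{Lie}\,\mathbf U_{1_3}$. Hence $\mathfrak m$ is the orthogonal sum of $\mathfrak f_4$ and $[\mathfrak n,f]$. Conjugating by $\mathbf N(\mathbb R)$, we bring a given element of $f+\mathfrak s^\perp$ to the form
$$f+A+B,\qquad A\in\mathfrak f_4\cap\mathfrak h^\perp,\quad B\in\mathfrak J(\mathbb R).$$
The map $A\mapsto A'=Ae_3$ is injective on $\mathfrak f_4\cap\mathfrak h^\perp$ and is $\mathrm{Spin}(9)$-equivariant. All entries of $A'$ vanish except those in positions $(1,3)$, $(2,3)$ and their conjugates.

The group $\mathrm{Spin}(9)$ acts through $SO(9)$ on the traceless upper $2\times2$ blocks. So we may assume that $B_{12}=0$.

The subgroup $\mathrm{Spin}(8)$ fixing $e_1,e_2,e_3$ preserves this condition. It is transitive on pairs of unit Cayley numbers in positions $(1,3)$ and $(2,3)$. So we may also assume that the entries of $A'$ are real.

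Finally, $B_{13}$ and $B_{23}$ lie in a quaternion subalgebra of $\mathfrak C_{\mathbb R}$. The automorphisms of $\mathfrak C_{\mathbb R}$ fixing this subalgebra pointwise form a group $SU(2)$. Acting on the entries of matrices, this group fixes $f$, $A$ and $B$.

Thus the centralizer of $f+A+B$ is not commutative. The centralizer of a regular element is commutative [Ko], so $f+A+B$ is not regular. ∎

**Proposition 3.2.** *Let $(T,\mathbf R)$ be admissible. Let $\pi$ be an irreducible smooth representation of $G_p$ whose contragredient is generic. Then $\mathrm{Hom}_{S_p}(\pi,\theta_T)=0$.*

*Proof.* Let $U$ be the unipotent radical of a Borel subgroup, and let $\mathfrak b=\mathfrak u^\perp$ be the Lie algebra of that Borel subgroup. Suppose that $\ell$ is a non-zero element of the Hom space. Let $\ell'$ be a non-zero Whittaker functional on the contragredient.

The distribution $h\mapsto\ell(\pi(h)\ell')$ on $G_p$ is non-zero, since $\pi$ is irreducible. It transforms by $\theta_T$ under $S_p$ on one side, and by a non-degenerate character of $U$ on the other. The action of $S_p\times U$ is algebraic. By the localization theorem of Bernstein and Zelevinsky [BZ, §6], some orbit $S_pgU$ carries a non-zero distribution with the same equivariance.

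The group $S_p\times U$ is unimodular, and the stabilizer $S_p\cap gUg^{-1}$ is unipotent. Hence the two characters agree on this stabilizer. On $\exp Y$, their values are
$$\psi_p(\langle f_T,Y\rangle)\quad\text{and}\quad\psi_p(\langle\mathrm{Ad}(g)f_0,Y\rangle),$$
where $f_0$ is a sum of non-zero root vectors, one for each negative simple root. Therefore
$$f_T-\mathrm{Ad}(g)f_0\in(\mathfrak s\cap\mathrm{Ad}(g)\mathfrak u)^\perp=\mathfrak s^\perp+\mathrm{Ad}(g)\mathfrak b.$$
So $f_T+\mathfrak s^\perp$ meets $\mathrm{Ad}(g)(f_0+\mathfrak b)$. Every element of $f_0+\mathfrak b$ is regular [Ko]. This contradicts Lemma 3.1. ∎

## 4. Relationship between periods and Fourier coefficients

For an admissible pair, put
$$\mathcal P_{T,\mathbf R}(\varphi)=\int_{\mathbf R(\mathbb Q)\backslash\mathbf R(\mathbb A)}\varphi_T(r)\,dr,$$
where the measure has total mass one. For $s\in S_p$ we have $\mathcal P_{T,\mathbf R}(\rho(s)\varphi)=\theta_T(s)\mathcal P_{T,\mathbf R}(\varphi)$. By Lemma 2.1, for $g\in\mathbf M(\mathbb A_f)$,
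$$\mathcal P_{T,\mathbf R}(\rho(g)\varphi_F)=w_T\int_{\mathbf R(\mathbb Q)\backslash\mathbf R(\mathbb A_f)}a_F^*([T,rg])\,dr.\tag{4.1}$$

**Proposition 4.1.** *Let $F$ be an eigenform such that $c_p(F)\notin\mathcal Z_p$ for some $p$. Then $\mathcal P_{T,\mathbf R}(\varphi_F)=0$ for every admissible pair.*

*Proof.* The $G_p$-module generated by $\varphi_F$ is unitary and is generated by a spherical Hecke eigenvector. It is therefore the irreducible unramified representation with parameter $c_p(F)$. Apply Lemma 2.2 and Proposition 3.2. ∎

We now compute the two kinds of periods.

**Lemma 4.2.** *For $T=m\perp m\perp n$, we have $\mathcal P_{T,\mathbf H}(\varphi_F)=w_T\,a_F^*(T)$.*

*Proof.* By (4.1), it is enough to show that $[T,r]$ is the class of $T$ for every $r\in\mathbf H(\mathbb A_f)$.

Let $\mathbf L\subset\mathbf M'$ be the subgroup fixing $e_3$ under both the left and the right action. It contains $\mathbf H$. It is the group $\mathrm{Spin}(1,9)$ of the determinant form on the space $\mathfrak J_2$ of upper $2\times2$ blocks.

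By strong approximation for $\mathbf L$, we can write $r=\gamma\kappa$ with $\gamma\in\mathbf L(\mathbb Q)$ and $\kappa\in\mathbf L(\mathbb A_f)\cap K$. Then $T\cdot\gamma=mT_2\perp n$, where
$$T_2=(e_1+e_2)\cdot\gamma=(e_1+e_2)\cdot\kappa^{-1}.$$
Thus $T_2=\begin{pmatrix}a&x\\ \bar x&b\end{pmatrix}$ is integral and positive, with $ab-N(x)=1$.

The group $\mathbf L(\mathbb Z)$ contains the exchange of the first two rows and columns. It also contains the elementary transformations which keep $a$ and replace $x$ by $x+ay$, for $y\in\mathfrak o$. Choose $T_2$ in its orbit with $a$ minimal.

Every real Cayley number differs from an element of $\mathfrak o$ by a number of norm at most $1/2$; this is the covering radius of the $E_8$ lattice. So we may assume that $N(x)\le a^2/2$. By minimality, $b\ge a$. Hence $1\ge a^2/2$. This gives $a=1$, then $x=0$ and $b=1$. ∎

For $T\in\mathfrak J(\mathbb Z)_{>0}$, let $\mathcal G(T)$ be the set of classes $[T,u]$ with $u\in\mathbf U_T(\mathbb A_f)$. These are the classes equivalent to $T$ under both $\mathbf M'(\mathbb Q)$ and $\mathbf M'(\hat{\mathbb Z})$. In particular, the sets $\mathcal G(T)$ partition the classes of positive integral matrices.

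**Lemma 4.3.** *The period $\mathcal P_{T,\mathbf U_T}(\varphi_F)$ is a positive multiple of $\sum_{T'\in\mathcal G(T)}a_F(T')/\epsilon(T')$.*

*Proof.* By (2.1), the set $\mathcal G(T)$ is in bijection with $\mathbf U_T(\mathbb Q)\backslash\mathbf U_T(\mathbb A_f)/\mathbf U_T(\hat{\mathbb Z})$. The double coset corresponding to $T'$ has measure proportional to $1/\epsilon(T')$. Now use (4.1). ∎

## 5. Poincaré series and the distribution of Satake parameters

We use two standard facts, due to Satake and Godement (see [Ca]). Integrable holomorphic automorphic forms are cusp forms. In large weight, the reproducing kernel of the space of cusp forms is the average over the group of the Bergman kernel.

For $T\in\mathfrak J(\mathbb Z)_{>0}$ and even $k\ge36$, put
$$P_{T,k}(Z)=\sum_{\gamma\in\mathbf N(\mathbb Z)\backslash\Gamma}j(\gamma,Z)^{-k}\,\mathbf e((T,\gamma Z)).$$
For $\delta>0$, the function $(\det Y)^{k/2}e^{-2\pi\delta\mathrm{Tr}(Y)}$ is integrable on $\mathbf N(\mathbb Z)\backslash\mathfrak T$. By the mean value inequality, the series
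$$\sum_{\gamma\in\mathbf N(\mathbb Z)\backslash\Gamma}|j(\gamma,Z)|^{-k}e^{-2\pi\delta\mathrm{Tr}(\mathrm{Im}\,\gamma Z)}\tag{5.1}$$
converges locally uniformly. It follows that $P_{T,k}\in S_k$.

**Lemma 5.1.** *There is $y>0$ with the following property. If $T\ge\delta1_3$, then for every $T'\in\mathfrak J(\mathbb Z)_{>0}$,*
$$a_{P_{T,k}}(T')=\#\{g\in\mathbf M'(\mathbb Z)\mid T\cdot g=T'\}+O_\delta\big(2^{-k}e^{2\pi y\mathrm{Tr}(T')}\big).$$
*In particular, given finitely many distinct classes $T'$, the linear forms $F\mapsto a_F(T')$ are linearly independent on $S_k$ for all large even $k$.*

*Proof.* Let $\mathbf W$ be the 56-dimensional representation of the simply connected cover of $\mathbf G$. Give it a norm invariant under the stabilizer of $i1_3$. Let $v$ be an integral vector spanning the line fixed by $\mathbf P$. By the Iwasawa decomposition, for $Z=g\cdot i1_3$ we have
$$|j(\gamma,Z)|=\|g^{-1}\gamma^{-1}v\|/\|g^{-1}v\|.$$

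Take $g=n_Xa_y$, where $a_y$ is the dilation by $y\ge 1$. The element $a_y^{-1}$ acts on the four graded pieces of $\mathbf W$ by $y^{-3/2},y^{-1/2},y^{1/2},y^{3/2}$. The first piece is spanned by $v$.

If $\gamma\notin\mathbf P$, then $\gamma^{-1}v$ is an integral vector which is not in the first piece. Its last non-zero component is unchanged by $n_{-X}$. Hence $|j(\gamma,X+iy1_3)|\gg y$, uniformly in $\gamma$ and $X$.

Choose $y$ so that this quantity is at least $2$. Comparing with (5.1) for $k=36$, we see that the terms with $\gamma\notin\mathbf P$ contribute $O_\delta(2^{-k})$ to $P_{T,k}(X+iy1_3)$. The other terms give $\sum_{g\in\mathbf M'(\mathbb Z)}\mathbf e((T\cdot g,Z))$. Taking Fourier coefficients in $X$ proves the formula. The last assertion follows by letting $k\to\infty$. ∎

Let $d_k$ be the formal degree of the holomorphic discrete series of weight $k$. It is a polynomial in $k$ of degree 27.

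**Proposition 5.2.** *For $h\in\mathcal H_p$,*
$$\sum_{F\in\mathcal B_k}\hat h(c_p(F))=d_k\big(h(1)\,\mathrm{vol}(\Gamma\backslash G^+)+o(1)\big).$$

*Proof.* Put $\omega_k(g)=j(g,i1_3)^{-k}\det\big((g\cdot i1_3+i1_3)/2i\big)^{-k}$. We have $\omega_k=\omega_2^{k/2}$ and $|\omega_2|\le1$, with equality exactly when $g$ fixes $i1_3$. Godement's formula gives, for $x\in G^+$ and large $k$,
$$\sum_{F\in\mathcal B_k}\hat h(c_p(F))\,|\varphi_F(x)|^2=d_k\sum_{\gamma\in\mathbf G(\mathbb Q)\cap G^+}(h\otimes1_{K^p})(\gamma^{-1})\,\omega_k(x^{-1}\gamma x).$$
The right side converges absolutely and locally uniformly. For almost every $x$, no $\gamma\ne1$ fixes $x\cdot i1_3$. So, by dominated convergence, the integral over a compact set $\Omega\subset\Gamma\backslash G^+$ equals
$$d_k\big(h(1)\,\mathrm{vol}(\Omega)+o(1)\big).$$
The numbers $\hat h(c_p(F))$ are bounded by $\|h\|_1$. It remains to bound $\sum_F\int|\varphi_F|^2$ over the complement of $\Omega$.

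Let $\Gamma'\subset\Gamma$ be a neat subgroup of finite index. Mumford's proportionality theorem [Mu] gives
$$\dim S_k(\Gamma')\le(1+o(1))\,d_k\,\mathrm{vol}(\Gamma'\backslash G^+)$$
for $k$ divisible by 18. Multiplication by an Eisenstein series of weight between 20 and 36 extends this inequality to all even $k$.

Let $\Omega'$ be the inverse image of $\Omega$ in $\Gamma'\backslash G^+$. The argument above, applied to $\Gamma'$ and the identity operator, shows that an orthonormal basis of $S_k(\Gamma')$ has total mass $d_k(\mathrm{vol}(\Omega')+o(1))$ on $\Omega'$. Its mass outside $\Omega'$ is therefore at most
$$d_k\big(\mathrm{vol}(\Gamma'\backslash G^+)-\mathrm{vol}(\Omega')+o(1)\big).$$
After rescaling, $\mathcal B_k$ is part of such a basis. The proposition follows by letting $\Omega$ exhaust $\Gamma\backslash G^+$. ∎

## 6. Hecke translates of the $\mathrm{Spin}(9)$ period

In this section we fix $p$ and take $\mathbf R=\mathbf H$. For $h\in\mathcal H_p$ and $T=1\perp1\perp n$, put
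$$h^T(g)=\int_{S_p}h(sg)\,\theta_T(s)\,ds.$$
This function is supported on finitely many double cosets in $S_p\backslash G_p/K_p$, and
$$\mathcal P_{T,\mathbf H}(\rho(h)\varphi)=\int_{S_p\backslash G_p}h^T(g)\,\mathcal P_{T,\mathbf H}(\rho(g)\varphi)\,dg.\tag{6.1}$$

Choose a split maximal torus in $\mathbf M$ and a Borel subgroup in $\mathbf P$, both over $\mathbb Z_p$. Number the fundamental weights $\varpi_i$ as in Bourbaki, so that $\mathbf M$ corresponds to omitting the seventh node. For a dominant coweight $\lambda$, let $h_\lambda$ be the characteristic function of $K_p\lambda(p)K_p$.

**Lemma 6.1.** *There is a set $\Lambda$ of dominant coweights such that the functions $h_\lambda^{1_3}$ for $\lambda\in\Lambda$ are linearly independent, and*
$$\#\{\lambda\in\Lambda\mid|\lambda|\le R\}\gg R^6\qquad(R\to\infty).$$

*Proof.* Put $I=\{1,2,3,5,6,7\}$. For $i\in I$, let $V_i$ be the irreducible representation of $\mathbf G$ with highest weight $2\varpi_i$.

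We first find a non-zero vector $v_i\in V_i^{\mathbf N}$ fixed by $\mathbf H$. As an $\mathbf M'$-module, $V_7^{\mathbf N}$ is trivial. For the other $i$, the module $V_i^{\mathbf N}$ is the Cartan square of one of
$$\mathfrak J,\quad\mathfrak J^*,\quad\wedge^2\mathfrak J,\quad\wedge^2\mathfrak J^*,\quad\mathrm{Lie}\,\mathbf M'.$$
These contain non-zero $\mathbf H$-fixed vectors. In the first four we take $e_3$ or $e_3\wedge(e_1+e_2)$. In the last we take Jordan multiplication by $e_1+e_2-2e_3$. The Cartan square of a non-zero vector is non-zero, so $v_i$ exists.

Give $V_i$ the norm of a $K_p$-stable lattice which is the sum of its weight spaces. Let $\ell_i$ be the highest weight coordinate, and put $\lambda_i=\langle2\varpi_i,\lambda\rangle$. The function $g\mapsto\|g^{-1}v_i\|$ is defined on $S_p\backslash G_p/K_p$, and
$$\|g^{-1}v_i\|\le p^{\lambda_i}\|v_i\|\qquad\text{for }g\in S_pK_p\lambda(p)K_p.\tag{6.2}$$

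Each $V_i^{\mathbf N}$ is an irreducible $\mathbf M$-module, and $\mathbf M(\mathbb Z_p)$ is Zariski dense in $\mathbf M$. So there are $\kappa\in\mathbf M(\mathbb Z_p)$ and an integer $C\ge0$ with $|\ell_i(\kappa^{-1}v_i)|\ge p^{-C}\|v_i\|$ for all $i\in I$. Put $g_\lambda=\kappa\lambda(p)$. Then
$$\|g_\lambda^{-1}v_i\|\ge p^{\lambda_i-C}\|v_i\|.\tag{6.3}$$

We claim that $h_\lambda^{1_3}(g_\lambda)>0$. Suppose that $g=n_Xrg_\lambda$ lies in $K_p\lambda(p)K_p$, with $r\in\mathbf H(\mathbb Q_p)$. Consider the representation $\mathbf W\otimes\mathbf W$ of $\mathbf G$, and let $\xi$ be the highest weight coordinate of $\mathbf W$. The operator $g^{-1}$ has norm $p^{\lambda_7}$, while
$$\|(\xi\otimes\xi)\circ g^{-1}\|=p^{\lambda_7}\,\|\xi\circ n_{-X}\|^2.$$
Hence $\xi\circ n_{-X}$ is integral. On the graded piece of $\mathbf W$ next to the highest one, this linear form is $X'\mapsto-(X,X')$. So $X\in\mathfrak J(\mathbb Z_p)$, and $\theta_{1_3}(n_Xr)=1$. The integral defining $h_\lambda^{1_3}(g_\lambda)$ is therefore the volume of a non-empty compact open set. This proves the claim.

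Now consider the dominant coweights which are divisible by $C+1$. For each value of $(\lambda_i)_{i\in I}$ taken on them, choose a shortest coweight with that value, and let $\Lambda$ be the set of those chosen. The ball of radius $R$ contains $\gg R^7$ dominant coweights divisible by $C+1$, and each value is taken $O(R)$ times in it. This gives the stated count.

If $\lambda,\mu\in\Lambda$ and $h_\mu^{1_3}(g_\lambda)\ne0$, then (6.2) and (6.3) give $\lambda_i\le\mu_i$ for all $i\in I$. So the matrix $\big(h_\mu^{1_3}(g_\lambda)\big)$ is triangular with non-zero diagonal entries. ∎

The next lemma allows us to pass from local to global independence.

**Lemma 6.2.** *Let $g_1,g_2\in\mathbf M(\mathbb Q_p)$, and suppose that $p^Ag_1^{\pm1}$ and $p^Ag_2^{\pm1}$ preserve $\mathfrak J(\mathbb Z_p)$. Let $T=1\perp1\perp n$ with $n>p^{2A}$. If $[T,r_1g_1]=[T,r_2g_2]$ for some $r_1,r_2\in\mathbf H(\mathbb A_f)$, then $g_2\in\mathbf H(\mathbb Q_p)\,g_1\,\mathbf M(\mathbb Z_p)$.*

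*Proof.* By (2.1), we have $r_2g_2\in u\,r_1g_1\mathbf M(\hat{\mathbb Z})$ for some $u\in\mathbf U_T(\mathbb Q)$. It suffices to prove that $e_3\cdot u=e_3$, since then $u\in\mathbf H(\mathbb Q)$.

Put $X=(x_{ij})=p^Ae_3\cdot u^{-1}$. This matrix is positive semidefinite. The group $\mathbf U_T$ preserves the logarithmic derivative of $\det$ at $T$, which is the linear form $(\,\cdot\,,T^{-1})$. Hence
$$x_{11}+x_{22}+x_{33}/n=p^A/n<p^{-A}.$$

On the other hand, $X\cdot ur_1g_1=p^Ae_3\cdot g_1$ is integral. So $X\cdot r_2g_2$ is integral, and $X\cdot r_2\in p^{-A}\mathfrak J(\hat{\mathbb Z})$. Since $\mathbf H$ preserves the linear form $x_{11}+x_{22}$, we get $x_{11}+x_{22}\in p^{-A}\mathbb Z$.

Thus $x_{11}=x_{22}=0$ and $x_{33}=p^A$. By positivity, $X=p^Ae_3$. ∎

**Proposition 6.3.** *Let $\mathcal V\subset\mathcal H_p$ be a finite-dimensional subspace on which $h\mapsto h^{1_3}$ is injective. There is $T=1\perp1\perp n$ with the following property for all large even $k$. If $h\in\mathcal V$, and $\hat h(c_p(F))=0$ for every $F\in\mathcal B_k$ with $a_F(T)\ne0$, then $h=0$.*

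*Proof.* Consider the double cosets in $S_p\backslash G_p/K_p$ on which $h^{1_3}$ is non-zero for some $h\in\mathcal V$. Choose representatives $g_1,\dots,g_J\in\mathbf M(\mathbb Q_p)$. The right invariance of $h^{1_3}$ under $\mathbf N(\mathbb Z_p)$ shows that each $1_3\cdot g_j$ is integral. Choose $A$ such that all $p^Ag_j^{\pm1}$ preserve $\mathfrak J(\mathbb Z_p)$.

Let $q>p^A$ be an integer prime to $p$, and put $T=1\perp1\perp q^2$. Let $t\in\mathbf M(\mathbb Z_p)$ be the map $X\mapsto DXD$, where $D=1\perp1\perp q$. It commutes with $\mathbf H$, and $T=1_3\cdot t$. Hence $h^T(g)=h^{1_3}(tg)$. Put $g_j'=t^{-1}g_j$.

Let $h$ be as in the statement. By Lemma 4.2, we have $\mathcal P_{T,\mathbf H}(\rho(h)\varphi_F)=0$ for every $F\in\mathcal B_k$, and hence for every $F\in S_k$. By (6.1) and (4.1), this identity reads
$$\sum_{j=1}^Jh^{1_3}(g_j)\sum_{T'\in\mathcal C_j}\mu_j(T')\,a_F^*(T')=0\qquad(F\in S_k).$$
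Here $\mathcal C_j=\{[T,rg_j']\mid r\in\mathbf H(\mathbb A_f)\}$ is a finite non-empty set of classes of positive integral matrices, independent of $k$. The numbers $\mu_j(T')$ are positive.

The sets $\mathcal C_j$ are pairwise disjoint by Lemma 6.2. For large $k$, Lemma 5.1 now gives $h^{1_3}(g_j)=0$ for all $j$. Hence $h^{1_3}=0$, and so $h=0$. ∎

## 7. Proof of Theorems 1.1, 1.2 and 1.3

*Proof of Theorem 1.1.* Suppose that $c_p(F)\notin\mathcal Z_p$ for some $p$. We show that (1), (2) and (3) all fail.

By Proposition 4.1 and Lemma 4.2, we have $a_F(m\perp m\perp n)=0$ for all $m,n$. By Proposition 4.1 and Lemma 4.3,
$$\sum_{T'\in\mathcal G(T)}\frac{a_F(T')}{\epsilon(T')}=0\qquad\text{for all }T\in\mathfrak J(\mathbb Z)_{>0}.\tag{7.1}$$

Elkies and Gross [EG] showed that the positive integral matrices of determinant one form exactly two classes, those of $1_3$ and of a matrix $E$. So $\mathcal G(nE)\subset\{n1_3,nE\}$. Since $a_F(n1_3)=0$, equation (7.1) gives $a_F(nE)=0$.

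Both twisted Koecher–Maass series have the form
$$\sum_T\frac{\beta(T)\,a_F(T)}{\epsilon(T)(\det T)^s},$$
the sum being over classes. For the second kind, $\beta(T)=\chi(\det T)$ by definition. For the first kind, let $d$ be the modulus of $\chi$. By [KK, Proposition 4.1] and strong approximation, $\beta(T)$ is the sum of $\chi(\mathrm{Tr}(gT))$ over $g\in\mathbf M'(\mathbb Z/d\mathbb Z)$. In both cases $\beta$ is constant on each $\mathcal G(T)$. Hence both series vanish by (7.1).

Finally, the factorization of $L_p(s,F)$ follows from the decomposition $56=(12\otimes2)\oplus(32\otimes1)$ under $\mathrm{Spin}_{12}\cdot SL_2$. ∎

*Proof of Theorem 1.2.* Fix a prime $p$. The classes $c_p(F)$ lie in the spherical unitary dual of $G_p$, which is compact. The functions $\hat h$ are dense among the continuous functions on it, by the Stone–Weierstrass theorem. By Proposition 5.2, the classes $c_p(F)$ for $F\in\mathcal B_k$ therefore equidistribute with respect to the Plancherel measure.

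This measure is supported on the classes meeting a compact subgroup. The closed set $\mathcal Z_p$ contains no such class. So the proportion of $F\in\mathcal B_k$ with $c_p(F)\in\mathcal Z_p$ tends to zero, and the first assertion follows from Theorem 1.1.

For the second assertion, let $c>0$, and let $\mathcal D_k$ be the set of matrices $T=m\perp m\perp n$ with $1\le m\le n\le ck$. These lie in distinct classes. Indeed, $m$ is the minimum of $(T,X)$ over non-zero $X\in\mathfrak J(\mathbb Z)_{\ge0}$, and $n$ is then determined by $\det T$.

By Lemma 5.1 with $\delta=1$, for $T,T'\in\mathcal D_k$ we have
$$a_{P_{T,k}}(T')=\epsilon(T)\,\delta_{T,T'}+O\big(2^{-k}e^{6\pi yck}\big).$$
If $c$ is small enough, this matrix is invertible for all large $k$. So the linear forms $F\mapsto a_F(T)$ for $T\in\mathcal D_k$ are linearly independent on $S_k$. They all vanish on $\mathcal B_k\setminus\mathcal B_k^*$. Hence $\#\mathcal B_k^*\ge\#\mathcal D_k\gg k^2$. ∎

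*Proof of Theorem 1.3.* Let $Y$ be the Zariski closure of the set of classes $c_p(F)$, where $F\in\bigcup_k\mathcal B_k$ and $a_F(1\perp1\perp n)\neq0$ for some $n$. By Theorem 1.1, we have $Y\subset\mathcal Z_p$.

By Lemma 6.1 and Proposition 6.3, the functions $\hat h_\lambda$ for $\lambda\in\Lambda$ are linearly independent on $Y$. Those with $|\lambda|\le R$ are polynomials of degree $O(R)$ in the seven fundamental characters of $E_7(\mathbb C)$, and there are $\gg R^6$ of them. If $\dim Y\le5$, the polynomials of degree $O(R)$ would span a space of dimension $O(R^5)$ on $Y$. Hence $\dim Y\ge6$.

Since $\mathcal Z_p$ is irreducible of dimension 6, we conclude that $Y=\mathcal Z_p$. ∎

## References

[Bai] W. L. Baily, *An exceptional arithmetic group and its Eisenstein series*, Ann. of Math. 91 (1970).

[BZ] I. N. Bernstein and A. V. Zelevinsky, *Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field*, Russian Math. Surveys 31 (1976).

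[Ca] *Fonctions automorphes*, Séminaire H. Cartan 10 (1957/58), exposés of R. Godement and I. Satake.

[CS] W. Casselman and J. Shalika, *The unramified principal series of $p$-adic groups II. The Whittaker function*, Compositio Math. 41 (1980).

[EG] N. Elkies and B. Gross, *The exceptional cone and the Leech lattice*, Int. Math. Res. Not. (1996).

[GS] D. Gourevitch and E. Sayag, *Generalized Whittaker quotients of Schwartz functions on $G$-spaces*, arXiv:2001.11750.

[Ka] S. Kato, *Irreducibility of principal series representations for Hecke algebras of affine type*, J. Fac. Sci. Univ. Tokyo 28 (1981).

[KK] H. Katsurada and H. H. Kim, *Twisted Koecher–Maass series of the Ikeda type lift for the exceptional group of type $E_{7,3}$*, arXiv:2207.03089.

[Ko] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).

[KS] E. Karasiewicz and G. Savin, *The dual pair $\mathrm{Aut}(C)\times F_4$ ($p$-adic case)*, arXiv:2312.02853.

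[KST1] E. Kowalski, A. Saha and J. Tsimerman, *A note on Fourier coefficients of Poincaré series*, Mathematika 57 (2011).

[KST2] E. Kowalski, A. Saha and J. Tsimerman, *Local spectral equidistribution for Siegel modular forms and applications*, Compositio Math. 148 (2012).

[KY] H. H. Kim and T. Yamauchi, *Cusp forms on the exceptional group of type $E_7$*, Compositio Math. 152 (2016).

[Mu] D. Mumford, *Hirzebruch's proportionality theorem in the non-compact case*, Invent. Math. 42 (1977).

[Pr] D. Prasad, *Generic representations for symmetric spaces*, arXiv:1802.01397.

[Sa] Y. Sakellaridis, *On the unramified spectrum of spherical varieties over $p$-adic fields*, Compositio Math. 144 (2008).

[Sh] Y. Shan, *The global exceptional theta correspondence for the dual pair $F_4\times PGL_2$*, arXiv:2501.19101.

[ST] S. W. Shin and N. Templier, *Sato–Tate theorem for families and low-lying zeros of automorphic $L$-functions*, Invent. Math. 203 (2016).

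[SV] T. A. Springer and F. D. Veldkamp, *Octonions, Jordan algebras and exceptional groups*, Springer, 2000.
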